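\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{parag}[theorem]{}
\newtheorem{notations}[theorem]{Notations}
\newtheorem*{question}{Question}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Ku}{\operatorname{Ku}}
\newcommand{\Integ}{\mathbb{Z}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\aff}{\mathbb{A}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\Oc}{\mathcal{O}}
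\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Kc}{\mathcal{K}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Irrational cylindrical Fano varieties of Picard number one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 14J45, 14E08. Secondary: 14R20, 14F08, 14D20}
\keywords{Cylinder, Fano variety, stable rationality, cubic threefold, Bridgeland stability.}

\begin{abstract}
Let $X$ be a smooth complex Fano variety of Picard number one that has an open subset of the form $W\times\aff^1$.
Such an $X$ is known to be rational when $\dim X\le3$.
We show that $X$ is still rational when $\dim X=4$, but that in general it need not even be stably rational.
There is a counterexample of dimension $n^2-n-3$ for each odd $n\ge5$, namely
a fibre of the Abel--Jacobi map of a moduli space of stable complexes on a very general cubic threefold.
\end{abstract}

\maketitle

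\section*{Introduction}

Unless another field is specified, varieties are defined over $\Comp$.
By a \textit{Fano variety} we mean a \textit{smooth} projective variety $X$ such that $-K_X$ is ample.
The Picard number of $X$ is denoted $\rho(X)$.
A \textit{cylinder} in $X$ is a nonempty open subset isomorphic to $W\times\aff^1$ for some variety $W$,
and $X$ is \textit{cylindrical} if it contains a cylinder.

Kishimoto, Prokhorov and Zaidenberg \cite{KPZ1} showed that cylinders govern the additive group actions on affine cones.
When $\rho(X)=1$ their criterion is especially simple:
the section ring of an ample line bundle on the Fano variety $X$ has a nonzero locally nilpotent derivation if and only if $X$ is cylindrical.
This led to a search for cylindrical Fano varieties of Picard number one;
see \cite{KPZ2} for threefolds, \cite{PZ} for fourfolds, and the survey \cite{CPPZ}.
The complex examples found in these works are all rational, which raises the following:
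\begin{quote}
\textbf{Problem.} \it Is every cylindrical Fano variety of Picard number one rational?
\end{quote}
In dimension at most $3$ the answer is affirmative, because the base of the cylinder is rationally connected of dimension at most $2$.
Without the condition $\rho(X)=1$, or without smoothness, it is negative:
take the product of $\proj^1$ with a Fano variety that is not stably rational, or a projective cone over such a variety.
We are not aware of an earlier answer to the Problem itself in any dimension greater than $3$.

This article shows that the answer is negative.
The varieties that we use were introduced by Li, Lin, Pertusi and Zhao \cite{LLPZ}.
These authors studied moduli spaces of stable objects in the Kuznetsov component of a cubic threefold $Y$.
They proved that the general fibres of the Abel--Jacobi maps of these spaces are Fano varieties,
and that those of large dimension are stably birational to one another.
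For a suitable sequence of moduli spaces, we prove three further facts about the general fibre:
it contains a cylinder, its Picard number is one,
and it can be stably rational only if $Y$ has a decomposition of the diagonal.
For very general $Y$ there is no such decomposition, by a theorem of Engel, de Gaay Fortman and Schreieder \cite{EGFS} that builds on work of Voisin \cite{Voisin}.

Section \ref{Sec:Ku} recalls what we need about the moduli spaces.
Section \ref{Sec:Ext} compares two of them by means of extensions by the ideal sheaf of a line.
Its main result (Thm \ref{correspondence}) exhibits an open subset that is fibred in complements of quadrics.
The reduction is modelled on the one used for vector bundles on curves (see \cite{KS}),
and extensions of stable objects are also a basic tool in \cite{LLPZ}.

The main result of the paper (Thm \ref{main}) implies that
\textit{for each odd integer $n\ge5$ there exists a cylindrical Fano variety of Picard number one and dimension $n^2-n-3$
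that is not stably rational.}
The smallest of these varieties has dimension $17$.
In the other direction, a short argument (Prop.\ \ref{lowdim}) shows that the Problem has an affirmative answer in dimension $4$.

\medskip
We also use the following notation. We write $\zeta=e^{\pi i/3}$.
If $V$ is a vector space then $\proj V$ is the space of lines in $V$.
Distinguished triangles are written $A\to E\to B$, and $E$ is then called an \textit{extension of $B$ by $A$}.
We abbreviate ``Harder--Narasimhan'' to ``HN'', and the \textit{phases} of an object are those of its HN factors.
An open subset is \textit{big} if its complement has codimension at least $2$.

\section{Stable objects on a cubic threefold}
\label{Sec:Ku}

From now on, $Y\subset\proj^4$ is a smooth cubic threefold.

\begin{parag}\label{lines}
Let $F$ be the surface of lines of $Y$, $J$ the intermediate Jacobian and $\alpha:F\to J$ the Abel--Jacobi map.
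By \cite{CG}, $F$ is smooth and connected, $\dim J=5$, $\alpha$ is an Albanese map of $F$, and $\alpha(F)-\alpha(F)$ is a divisor.
We note three consequences.
\begin{enumerate}
\item[(i)] $\pi_1(F)\to\pi_1(J)$ is surjective.
\item[(ii)] If $D\subset J$ is a prime divisor then $D+\alpha(F)=J=D-\alpha(F)$.
Indeed, otherwise $D$ would be stable under translation by $\alpha(F)-\alpha(F)$, which generates $J$.
\item[(iii)] $\alpha(F)+\alpha(F)+\alpha(F)=J$.
Indeed, the differentials of the sum and difference maps $F\times F\to J$ have the same image, so $\alpha(F)+\alpha(F)$ is a prime divisor and (ii) applies.
\end{enumerate}
\end{parag}

\begin{parag}\label{facts}
Let $\Ku(Y)$ be the full subcategory of $D^b(Y)$ whose objects $E$ satisfy
$\RHom(\Oc_Y,E)=0=\RHom(\Oc_Y(1),E)$.
Let $S$ be its Serre functor, $\Lambda$ its numerical Grothendieck group and $\chi$ the Euler form.
The category $\Ku(Y)$ contains the ideal sheaf $L_\ell$ of each line $\ell\in F$.
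For each $y\in Y$, it also contains the kernel $G_y$ of the evaluation map $\Oc_Y^{\oplus4}\to I_y(1)$.
We use the following known facts.
\begin{enumerate}
\item[(i)] We have $S^3\cong[5]$, the classes of $L_\ell$ and $SL_\ell$ form a basis of $\Lambda$, and $\chi(L_\ell,L_\ell)=-1$ \cite{Kuz,BMMS}.

\item[(ii)] The Bridgeland stability conditions on $\Ku(Y)$ constructed in \cite{BLMS} are preserved by $S$ up to the action of
$\widetilde{\mathrm{GL}}{}_2^+(\mathbb R)$ \cite{PY}.
We fix one of them, with central charge $Z$. In view of (i) we may normalize it, as in \cite{LLPZ},
so that $S$ increases phases by $5/3$ and multiplies $Z$ by $\zeta^{-1}$.

\item[(iii)] The sheaves $L_\ell$ are stable, and $F$ is the moduli space of stable objects of their class and phase \cite{PY}.
We normalize further so that $L_\ell$ has phase $0$ and $Z(L_\ell)=1$.
The sheaves $G_y$ are also stable \cite{BBF}.

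\item[(iv)] The stable objects of a given class $w$ and a given phase have a moduli space,
which is a smooth algebraic space of finite type, of pure dimension $1-\chi(w,w)$ if nonempty \cite{BLMNPS,PY}.
Its tangent space at $E$ is $\Ext^1(E,E)$.
If $w$ is primitive then it is a nonempty irreducible projective variety \cite{LLPZ}.
\end{enumerate}
\end{parag}

\begin{notations}\label{nota}
We identify $\Lambda$ with $\Integ[\zeta]$ by means of $Z$. Serre duality and $\chi(1,1)=-1$ give
\begin{equation}\label{euler}
\chi(r+s\zeta,\,r'+s'\zeta)=-(rr'+sr'+ss').
\end{equation}
In particular $\chi(w,w)=-|w|^2$.
We call $r$ the \textit{first coordinate} of $r+s\zeta$.
If $w\ne0$ lies in the closed upper half-plane, let $\phi(w)=\arg(w)/\pi\in[0,1]$,
and let $M(w)$ be the moduli space of stable objects of class $w$ and phase $\phi(w)$.
If $w$ is primitive then semistable objects of class $w$ are stable, and $M(w)$ carries a universal family because $\chi$ is unimodular.

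Let $A,B$ be semistable of phases $\phi_A,\phi_B$. Serre duality gives
\begin{equation}\label{vanishing}
\Ext^i(A,B)\neq0\ \implies\ 0\le\phi_B-\phi_A+i\le 5/3 .
\end{equation}
In particular, $\Ext^2(A,B)=0$ whenever $\phi_A<\phi_B+1/3$.

The functor $T=S^{-1}[2]$ increases phases by $1/3$ and multiplies classes by $\zeta$, so $\ell\mapsto TL_\ell$ identifies $F$ with $M(\zeta)$.
The object $TE$ is the projection of $E(2)[-1]$ to $\Ku(Y)$. So, in $K_0(Y)$,
\begin{equation}\label{rotation}
[TE]=-[E(2)]+m_0[\Oc_Y]+m_1[\Oc_Y(1)],
\end{equation}
where the integers $m_0,m_1$ depend only on the numerical class of $E$.

For primitive $w$, the family of cycles $c_2(E)$ defines an Abel--Jacobi morphism $\Phi:M(w)\to J$, unique up to translation.
Since $\Pic Y=\Integ$, for a triangle $A\to E\to B$ we have $\Phi(E)=\Phi(A)+\Phi(B)$ up to a constant that depends only on the classes.
Again up to constants, $\Phi(L_\ell)=\alpha(\ell)$ and $\Phi(TL_\ell)=-\alpha(\ell)$.
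\end{notations}

Let $E_1,\dots,E_m$ be the HN factors of an object $E$, in order of decreasing phase.
The \textit{inner vertices} of $E$ are the classes $[E_1]+\dots+[E_j]$ with $0<j<m$.
Part (c) of the next fact is used in \cite{LLPZ} to produce stable objects.

\begin{lemma}\label{polygon}
Let $A\to E\to B$ be a triangle, where $A,B$ are semistable of classes $a,b$ and $\phi_A<\phi_B<\phi_A+1$.
\begin{enumerate}
\item[(a)] The phases of $E$ lie in $[\phi_A,\phi_B]$, and each inner vertex of $E$ has the form $\lambda a+\mu b$ with $0\le\lambda<\mu\le1$.
\item[(b)] If $B$ is stable and the triangle does not split, then $\lambda>0$ in {\rm(a)}.
\item[(c)] If in addition $a,b$ is a basis of $\Lambda$, then $E$ is stable.
\end{enumerate}
\end{lemma}

\begin{proof}
The objects with phases in a given interval are closed under extensions.
So if $p$ is an inner vertex then $p$ and $a+b-p$ both lie in the cone spanned by $a$ and $b$.
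Moreover $p$ has larger phase than $a+b$. This gives (a).
If $\lambda=0$ then $E_1$ has phase $\phi_B$, so there is a nonzero morphism $B'\to E$ with $B'$ stable of phase $\phi_B$.
As $\Hom(B',A)=0$, the composite $B'\to B$ is nonzero. If $B$ is stable then this composite is an isomorphism and the triangle splits.
This proves (b). In case (c), $\lambda$ and $\mu$ would be integers with $0<\lambda<\mu\le1$, so there is no inner vertex.
\end{proof}

\begin{lemma}\label{BN}
Suppose that $0\le\phi(b)-\phi(a)<1$.
Let $H(a,b)$ be the space of triples $(A,B,[\psi])$ with $A\in M(a)$, $B\in M(b)$ and $[\psi]\in\proj\Hom(A,B)$.
It is proper over $M(a)\times M(b)$.
Let $R$ be the cone of $\psi$. If $\Ext^2(R,B)=0$ or $\Ext^2(A,R[-1])=0$, then $H(a,b)$ is smooth at $(A,B,[\psi])$, of dimension
$$
\dim M(a)+\dim M(b)+\chi(a,b)-1 .
$$
\end{lemma}

\begin{proof}
By \eqref{vanishing}, $\Ext^i(A,B)=0$ for $i\ne0,1$.
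So, \'etale locally on $M(a)\times M(b)$, the complex $\RHom(A,B)$ is represented by a map of vector bundles $V^0\to V^1$,
and $H(a,b)$ is the zero scheme of the induced section of $V^1(1)$ on $\proj V^0$.
The cokernel of the differential of this section is the cokernel of
$$
\Ext^1(A,A)\oplus\Ext^1(B,B)\to\Ext^1(A,B),\qquad(\xi,\xi')\mapsto\xi'\psi-\psi\xi .
$$
Either hypothesis makes this map surjective, by the long exact sequences of $A\to B\to R$.
\end{proof}

The proof of the next lemma is the diagonal argument of Ellingsrud--Str{\o}mme \cite{ES} and Beauville \cite{Beauville}; compare \cite{LLPZ}.

\begin{lemma}\label{H2}
If $w$ is primitive then $\Phi^*H^2(J,\Rat)$ has codimension at most $1$ in $H^2(M(w),\Rat)$.
\end{lemma}

\begin{proof}
Write $M=M(w)$ and $d=\dim M$, and let $\Ec$ be a universal family on $M\times Y$.
Choose $G\in\Ku(Y)$ with $\chi(G,w)=1$.
After twisting $\Ec$ by a line bundle on $M$, we may assume that the line bundle $\det\RHom(G,\Ec)$ on $M$ is trivial.

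By \eqref{vanishing}, the complex on $M\times M$ with fibres $\RHom(E,E')$ is represented by a map of vector bundles $V^0\to V^1$,
where $\operatorname{rk}V^1-\operatorname{rk}V^0=d-1$.
This map fails to be injective exactly along the diagonal, which has the expected codimension $d$.
By the Porteous formula, $c_d(V^1-V^0)$ is a positive multiple of the class of the diagonal.
By Grothendieck--Riemann--Roch, it follows that the K\"unneth components of $\ch(\Ec)$ generate the ring $H^*(M,\Rat)$.

The generators of degree $1$ come from the component of $c_2(\Ec)$ in $H^1(M)\otimes H^3(Y)$, so they lie in $\Phi^*H^1(J,\Rat)$.
Those of degree $2$ span the same space as the classes $c_1(\RHom(G',\Ec))$ with $G'\in D^b(Y)$.
Such a class depends linearly on $\ch(G')\in H^{\mathrm{even}}(Y,\Rat)\cong\Rat^4$.
It vanishes for $G'=\Oc_Y$, $\Oc_Y(1)$ and $G$, whose Chern characters are linearly independent. The lemma follows.
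\end{proof}

\section{Extensions by the ideal sheaf of a line}
\label{Sec:Ext}

\begin{notations}\label{classes}
For the rest of the paper, $n\ge5$ is an odd integer. Define
$$
p_j=-1+j\zeta\ \ (j\ge1),\qquad v=p_n=-1+n\zeta,\qquad q=v-1=-2+n\zeta .
$$
These classes are primitive. The sequence $\phi(p_j)$ decreases strictly from $\phi(p_1)=2/3$ towards $1/3$, and
$1/3<\phi(v)<\phi(q)<2/3$. By \eqref{euler},
$$
\chi(1,v)=1,\qquad\chi(1,q)=2,\qquad\chi(q,1)=-(n-2),
$$
$$
\dim M(v)=n^2-n+2=\dim M(q)+n-3 .
$$
\end{notations}

\begin{lemma}\label{subobjects}
Let $w\in\{v,q\}$ and let $i$ be an integer with $0<i<n/2$. Then
$$
\dim H(i\zeta,w)\le\dim M(w)+i^2+\chi(i\zeta,w).
$$
\end{lemma}

\begin{proof}
Let $(B,E,[\psi])\in H(i\zeta,w)$ and let $R$ be the cone of $\psi$.
The triangle $E\to R\to B[1]$ does not split.
By Lemma \ref{polygon}, the first HN factor of $R$ has class $p=\lambda w-\mu i\zeta$ with $0<\lambda\le\mu\le1$
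(the case $\lambda=\mu=1$ occurs when $R$ is semistable).
The first coordinate of $p$ is a negative integer.
So either $p=-1+s\zeta$ with $s\ge n/2-i>0$, or $p=-2+s\zeta$ with $s\ge n-i\ge2$.
In both cases $\phi(p)\le2/3$.
Since $\phi(w)>1/3$, we get $\Ext^2(R,E)=0$ from \eqref{vanishing}. Now apply Lemma \ref{BN}.
\end{proof}

\begin{lemma}\label{cones}
There is a big open subset $M^\circ(v)$ of $M(v)$ such that, for all $E\in M^\circ(v)$ and $\ell\in F$,
the cone of every nonzero morphism $L_\ell\to E$ belongs to $M(q)$.
\end{lemma}

\begin{proof}
For $0<i<n/2$, Lemma \ref{subobjects} shows that the image of $H(i\zeta,v)$ in $M(v)$ has codimension at least $i(n-1-i)\ge2$.
Let $M^\circ(v)$ be the complement of the closures of these images.

Let $E\in M(v)$ and $L=L_\ell$, and suppose that the cone $Q$ of some nonzero morphism $L\to E$ is not semistable.
We show that $E\notin M^\circ(v)$.
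Apply Lemma \ref{polygon} to $E\to Q\to L[1]$.
An inner vertex of $Q$ has the form $\lambda v-\mu$ with $0<\lambda<\mu\le1$.
Its first coordinate $-\lambda-\mu$ is an integer, hence equals $-1$.
So $\lambda<1/2$, and the vertex is $p_i$ with $0<i<n/2$.
Two such vertices would give an HN factor of phase $1/3<\phi(v)$, which is impossible.
So the HN filtration is a triangle $C\to Q\to A$ with $C\in M(p_i)$ and $A\in M(p_{n-i})$.

Complete the composite $E\to Q\to A$ to a triangle $B\to E\to A$.
The phases of $B$ are at most $\phi(v)$, since $B$ is an extension of $E$ by $A[-1]$.
The octahedral axiom gives a triangle $L\to B\to C$, so $B$ has class $i\zeta$ and nonnegative phases.
An inner vertex $\lambda+\mu p_i$ of $B$ has first coordinate $\lambda-\mu\in[-1,0)$, so it equals $p_i$.
This is impossible, because $\phi(p_i)>\phi(v)$.
Thus $B$ is semistable of phase $1/3$.
Let $B'\in M(i'\zeta)$ be a stable subobject of $B$ of that phase, where $0<i'\le i$.
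Since $\Hom(B',A[-1])=0$, the composite $B'\to B\to E$ is nonzero. So $E\notin M^\circ(v)$.
\end{proof}

\begin{lemma}\label{extensions}
There is a dense open subset $M^\circ(q)$ of $M(q)$ such that, for all $Q\in M^\circ(q)$ and $\ell\in F$,
every nonsplit extension of $Q$ by $L_\ell$ belongs to $M(v)$.
\end{lemma}

\begin{proof}
Let $Q\in M(q)$ and $L=L_\ell$. Suppose that $L\to E\to Q$ is a nonsplit triangle and that $E$ is not semistable.
An inner vertex of $E$ has the form $\lambda+\mu q$ with $0<\lambda<\mu\le1$.
Its first coordinate $\lambda-2\mu$ must be $-1$, so the vertex is $p_j$ with $n/2<j<n$.
These points are collinear with $v$, so there is only one inner vertex.
Hence there is a triangle $A\to E\to B$, where $A\in M(p_j)$ and $B$ is semistable of phase $1/3$ and class $i\zeta$, with $i=n-j$.

Let $C$ be the cone of the composite $L\to E\to B$. It has class $p_i$, and there are triangles
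$$
B\to C\to L[1]\qquad\text{and}\qquad A\to Q\xrightarrow{\ \psi\ }C .
$$
By Lemma \ref{polygon} applied to the first triangle, every inner vertex of $C$ has first coordinate $-1$.
So if $C$ is not semistable then its last HN factor has phase $1/3$.
But the second triangle shows that the phases of $C$ are at least $\phi(q)>1/3$. Therefore $C\in M(p_i)$.

We have $\psi\ne0$ because $A$ is indecomposable, and $\Ext^2(Q,A)=0$ by \eqref{vanishing}.
By Lemma \ref{BN}, the dimension of $H(q,p_i)$ at $(Q,C,[\psi])$ is
$$
\dim M(q)+\chi(p_j,p_i)=\dim M(q)-1-j(i-1)<\dim M(q).
$$
So it suffices to remove from $M(q)$ the closures of the images of those components of the spaces $H(q,p_i)$, $0<i<n/2$,
that have dimension less than $\dim M(q)$.
\end{proof}

\begin{notations}\label{bundle}
By \eqref{vanishing}, $\Ext^i(Q,L_\ell)=0$ for $Q\in M(q)$ and $i\ne1,2$.
Let $N\subseteq M(q)\times F$ be the open set where $\Ext^2(Q,L_\ell)=0$.
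The spaces $\Ext^1(Q,L_\ell)$ form a vector bundle of rank $n-2$ on $N$. Let $P\to N$ be its projectivization.

Let $N^\circ\subseteq N$ be the open set where $Q\in M^\circ(q)$ and $\Ext^1(L_\ell,Q)=0$.
The spaces $\Hom(L_\ell,Q)$ and $\Ext^1(L_\ell,L_\ell)$ form vector bundles of rank $2$ on $N^\circ$.
Composition with $e\in\Ext^1(Q,L_\ell)$ is a linear map
$$
\delta_e:\Hom(L_\ell,Q)\to\Ext^1(L_\ell,L_\ell),
$$
which depends linearly on $e$. Let $P^\circ$ be the open subset of $P|_{N^\circ}$ where $\det\delta_e\ne0$.

We say that $(E,\ell)\in M(v)\times F$ and $(Q,\ell,[e])\in P$ \textit{correspond} if $E$ is the extension of $Q$ by $L_\ell$ defined by $e$.
We normalize $\Phi$ on $M(q)$ so that $\Phi(E)=\Phi(Q)+\alpha(\ell)$ for corresponding points.
\end{notations}

\begin{theorem}\label{correspondence}
The correspondence of \ref{bundle} defines:
\begin{enumerate}
\item[(a)] an open immersion $U\to P$, where $U$ is a big open subset of $M(v)\times F$;
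\item[(b)] an open immersion $P^\circ\to M(v)\times F$, where $P^\circ$ is nonempty.
\end{enumerate}
\end{theorem}

\begin{proof}
If $N$ is nonempty then $P$ is smooth and irreducible, of the same dimension as $M(v)\times F$.
An injective morphism between smooth complex varieties of equal dimension is an open immersion, by Zariski's Main Theorem.
So it suffices to construct injective morphisms.

(a) Let $H$ be the part of $H(1,v)$ that lies over $M^\circ(v)\times F$.
At each point of $H$ the cone $Q$ belongs to $M(q)$ by Lemma \ref{cones}, so $\Ext^2(Q,E)=0$.
By Lemma \ref{BN}, $H$ is smooth of pure dimension $\dim(M(v)\times F)$.
The morphism $H\to M^\circ(v)\times F$ is proper, and its fibres are projective spaces, which are nonempty since $\chi(1,v)=1$.
Hence $H$ is connected, and therefore irreducible.
It follows that the fibres of positive dimension lie over a closed set of codimension at least $2$.
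In other words, the open subset $U'\subseteq M^\circ(v)\times F$ on which $\dim\Hom(L_\ell,E)=1$ and $\Ext^1(L_\ell,E)=0$ is big in $M(v)\times F$.

The spaces $\Hom(L_\ell,E)$ form a line bundle on $U'$, and the cone of the evaluation map defines a morphism
$$
f:U'\to M(q)\times F,\qquad(E,\ell)\mapsto(Q,\ell).
$$
We claim that $U=f^{-1}(N)$ is big.
For $h\ge1$, let $N_h\subseteq M(q)\times F$ be the set where $\Ext^2(Q,L_\ell)$ has dimension $h$.
This space is dual to $\Hom(TL_\ell,Q)$, so Lemma \ref{subobjects} gives
$$
\dim N_h+h-1\le\dim H(\zeta,q)\le\dim M(q)+3-n
$$
whenever $N_h$ is nonempty.
The fibre of $f$ over a point of $N_h$ injects into $\proj\Ext^1(Q,L_\ell)$, which has dimension $n-3+h$.
So $\dim f^{-1}(N_h)\le\dim M(q)+1$, whereas $\dim U'=\dim M(q)+n-1$. This proves the claim.
The connecting morphisms $e:Q\to L_\ell[1]$ lift $f$ to a morphism $U\to P$, which is injective because $(Q,\ell,[e])$ determines $E$.

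(b) By Lemma \ref{extensions}, the universal extension defines a morphism $P|_{N^\circ}\to M(v)\times F$.
For corresponding points there is an exact sequence
\begin{multline*}
0\to\Comp\to\Hom(L_\ell,E)\to\Hom(L_\ell,Q)\xrightarrow{\ \delta_e\ }\Ext^1(L_\ell,L_\ell)\\
\to\Ext^1(L_\ell,E)\to\Ext^1(L_\ell,Q)\to0 .
\end{multline*}
On $P^\circ$ we therefore have $\Hom(L_\ell,E)=\Comp$. So $(E,\ell)$ determines $(Q,\ell,[e])$, and the morphism is injective on $P^\circ$.
The same sequence shows that $P^\circ$ contains every point of the image of $U$ at which $Q\in M^\circ(q)$.
Such points exist, since $P$ is irreducible.
\end{proof}

\section{Cylindrical varieties having Picard number one}
\label{Sec:Main}

We begin with the positive result. Its proof uses only classical tools, and it may be known to specialists.

\begin{proposition}\label{lowdim}
Let $X$ be a cylindrical Fano variety with $\rho(X)=1$ and $\dim X\ge2$.
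Then $X$ is birational to $W'\times\proj^2$ for some variety $W'$. If $\dim X\le4$ then $X$ is rational.
\end{proposition}

\begin{proof}
Let $W\times\aff^1$ be a cylinder in $X$.
After shrinking $W$, we may assume that $W$ is smooth and that the inclusion extends to a morphism $f:W\times\proj^1\to X$.
Suppose that $f$ does not contract the divisor $W\times\{\infty\}$.
Then, after shrinking $W$ again, $f$ is an open immersion.
Choose a prime divisor $D\subset W$ and a point $z\in W\setminus D$.
The closure of $D\times\proj^1$ in $X$ is disjoint from the complete curve $\{z\}\times\proj^1$, which contradicts $\rho(X)=1$.

So $W\times\{\infty\}$ is an exceptional divisor over the smooth variety $X$.
By Abhyankar's theorem \cite[VI.1.2]{Kollar} it is birational to $W'\times\proj^1$ for some $W'$, which proves the first claim.
As $X$ is rationally connected, so is $W'$. Hence $W'$ is rational if $\dim W'\le2$.
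\end{proof}

We now return to the moduli space $M(v)$ of \ref{classes}.

\begin{notations}
For $c\in J$, let $X_c$ be the fibre of $\Phi:M(v)\to J$ over $c$. Let $\Ec$ be a universal family on $M(v)\times Y$.
Let $k=\Comp(Y)$, and let $\eta\in Y(k)$ be the generic point.
\end{notations}

\begin{lemma}\label{mapfromY}
For each $c\in J$ there exist a dense open subset $Y^\circ\subseteq Y$ and a morphism $g:Y^\circ\to X_c$ such that, for all $y\in Y^\circ(\Comp)$,
$$
[\Ec_{g(\eta)}]-[\Ec_{g(y)}]=\pm\big([\Oc_\eta]-[\Oc_y]\big)\quad\text{in $K_0(Y_k)$.}
$$
In particular, $\Phi:M(v)\to J$ is surjective.
\end{lemma}

\begin{proof}
We have $[G_y]=4[\Oc_Y]-[\Oc_Y(1)]+[\Oc_y]$, so $\chi(G_y,G_y)=\chi(\Oc_y,G_y)=-3$.
Multiplication by $\zeta$ permutes transitively the six elements of $\Lambda$ of norm $3$, one of which is $p_2$.
So there is an integer $m$ such that the objects $A_{2,y}=T^mG_y$ form a family in $M(p_2)$ parametrized by $Y$.
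By \eqref{rotation}, $[A_{2,y}]-(-1)^m[\Oc_y]$ is a combination of classes of line bundles that does not depend on $y$.
This also holds for $y=\eta$.

Choose $B_3,\dots,B_n\in M(\zeta)$.
Let $2\le j<n$, and suppose given a family $A_{j,y}$ in $M(p_j)$ parametrized by a dense affine open subset $Y^\circ$ of $Y$.
By \eqref{euler} and \eqref{vanishing}, the spaces $\Ext^1(A_{j,y},B_{j+1})$ form a vector bundle of rank $j$ on $Y^\circ$.
After shrinking $Y^\circ$, choose a nowhere vanishing section. It defines a family of nonsplit triangles
$$
B_{j+1}\to A_{j+1,y}\to A_{j,y}.
$$
Since $\zeta,p_j$ is a basis of $\Lambda$, Lemma \ref{polygon}(c) gives $A_{j+1,y}\in M(p_{j+1})$.

By induction we obtain a morphism $g:Y^\circ\to M(v)$, $y\mapsto A_{n,y}$, which satisfies the displayed equality.
The composite $\Phi\circ g$ is constant, because $Y$ is rationally connected.
Up to a fixed translation, its value is $\Phi(B_3)+\dots+\Phi(B_n)$.
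Since $n-2\ge3$, paragraph \ref{lines}(iii) shows that this value can be any point of $J$.
\end{proof}

In particular, for general $c$ the fibre $X_c$ is smooth and projective, of pure dimension $n^2-n-3$.

\begin{lemma}\label{cylinder}
For general $c\in J$, the fibre $X_c$ contains a cylinder.
\end{lemma}

\begin{proof}
Regard $P^\circ$ as a dense open subset of $M(v)\times F$ (Thm \ref{correspondence}).
For general $c$, there exists $\ell\in F$ such that $X_c\times\{\ell\}$ meets $P^\circ$.
Since $\Phi$ is constant on the fibres of $P^\circ\to N^\circ$, some nonempty open subset of $X_c$ is the inverse image in $P^\circ$
of a locally closed subvariety $W$ of $N^\circ$.
Its generic fibre over $W$ is the open set $\{f\ne0\}$ in $\proj^{r-1}_{\Comp(W)}$, where $r=n-2\ge3$ and $f(e)=\det\delta_e$ is a nonzero quadratic form.
It suffices to find a cylinder over $\Comp(W)$ in this set, since such a cylinder spreads out over an open subset of $W$.

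The vanishing of one column of the $2\times2$ matrix $\delta_e$ imposes two linear conditions on $e$.
So $f$ has a nontrivial zero over $\Comp(W)$, and in suitable coordinates
$$
f=x_1f_1(x_2,\dots,x_r)+f_2(x_2,\dots,x_r).
$$
If $f_1=0$ then $\{x_2=1,\ f\ne0\}$ is a cylinder in the direction of $x_1$.
Otherwise we may assume that $f_1=x_2$.
Then $f,x_3,\dots,x_r$ are coordinates on the chart $x_2=1$, so $\{x_2=1,\ f\ne0\}\cong(\aff^1\setminus\{0\})\times\aff^{r-2}$.
\end{proof}

Lemma \ref{H2} controls those divisor classes on $X_c$ that extend to $M(v)$.
To show that there are no others we shall let the line $\ell$ vary, and use the following fact.

\begin{lemma}\label{covers}
Let $\pi':J'\to J$ and $\pi'':J''\to J$ be finite surjective morphisms of normal varieties, with $\pi'$ Galois. Suppose that
$$
s:F\times J''\to J,\qquad s(\ell,\gamma)=\alpha(\ell)+\pi''(\gamma),
$$
factors through a rational map $s':F\times J''\dashrightarrow J'$. Then $\pi'$ is an isomorphism.
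\end{lemma}

\begin{proof}
The map $s'$ is a morphism, since $F\times J''$ is normal and $\pi'$ is finite.
Let $V\subseteq J$ be a dense open set over which $\pi''$ is \'etale. Then $s$ is smooth on $F\times\pi''^{-1}(V)$.
By \ref{lines}(ii), the open set $V+\alpha(F)$ meets every prime divisor $D$ of $J$.
So a general point of $D$ has the form $s(x)$ with $s$ smooth at $x$.
The normal variety $J'$ is smooth at $s'(x)$, and the differential of $\pi'$ is surjective there.
As $\pi'$ is Galois, it is unramified over the generic point of $D$.
By purity of the branch locus, $\pi'$ is \'etale.
Finally, the restriction of $s'$ to $F\times\{\gamma\}$ lifts a translate of $\alpha$ to $J'$, so $\deg\pi'=1$ by \ref{lines}(i).
\end{proof}

\begin{lemma}\label{picard}
For general $c\in J$, the fibre $X_c$ is a Fano variety and $\rho(X_c)=1$.
\end{lemma}

\begin{proof}
Consider the two morphisms
\begin{align*}
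M(v)\times F&\to J\times F, & (E,\ell)&\mapsto(\Phi(E),\ell),\\
M(q)\times F&\to J\times F, & (Q,\ell)&\mapsto(\Phi(Q)+\alpha(\ell),\ell).
\end{align*}
They are compatible with the open immersion $U\to P$ of Thm \ref{correspondence}. The first is dominant, hence so is the second.
Let $\Omega=\Comp(J\times F)$, let $\bar\Omega$ be an algebraic closure, and let $\bar X$ and $\bar X'$ be the fibres of the two morphisms over $\bar\Omega$.
They are smooth and projective, but possibly disconnected.
Let $\Omega_1,\Omega_2\subset\Omega$ be the copies of $\Comp(J)$ given by $(c,\ell)\mapsto c$ and $(c,\ell)\mapsto c-\alpha(\ell)$,
and let $\bar\Omega_1,\bar\Omega_2$ be their algebraic closures in $\bar\Omega$.
Then $\bar X$ is obtained by base change from the generic fibre of $M(v)\to J$, a scheme over $\Omega_1$.
Likewise $\bar X'$ is obtained from the generic fibre of $M(q)\to J$, a scheme over $\Omega_2$.
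Set $\Gamma=\Gal(\bar\Omega/\Omega\bar\Omega_2)$. We first prove:
\begin{equation}\label{trivialaction}
\textit{$\Gamma$ acts trivially on $\NS(\bar X)$.}
\end{equation}
Let $\bar U$ and $\bar P$ be the fibres of $U$ and $P$ over $\bar\Omega$.
Then $\bar U$ is big in $\bar X$ and open in $\bar P$, and $\bar P$ is a projective bundle over an open subset of $\bar X'$.
So $\Pic\bar X=\Pic\bar U$ is generated by the image of $\Pic\bar X'$ and by the bundles $\Oc(1)$ on the individual components of $\bar P$.
The group $\Gamma$ preserves each component of $\bar X'$ and acts trivially on $\NS(\bar X')$.
The divisible group $\Pic^0\bar X'$ has zero image in the finitely generated group $\NS(\bar X)$.
This proves \eqref{trivialaction}.

The group $\Gamma$ is normal in $\Gal(\bar\Omega/\Omega)$, which surjects onto $\Gal(\bar\Omega_1/\Omega_1)$ because $F$ is irreducible.
So $\bar\Omega_1\cap\Omega\bar\Omega_2$ is a Galois extension of $\Omega_1$.
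Now $\Omega\bar\Omega_2$ is the union of the function fields of the varieties $F\times J''$, with $J''$ finite over $J$,
and the inclusion of $\Omega_1$ in these fields is given by the map $s$ of Lemma \ref{covers}.
That lemma gives $\bar\Omega_1\cap\Omega\bar\Omega_2=\Omega_1$.
So $\Gamma$ surjects onto $\Gal(\bar\Omega_1/\Omega_1)$, and by \eqref{trivialaction} this last group acts trivially
on the N\'eron--Severi group of the geometric generic fibre of $M(v)\to J$.

As $M(v)$ is irreducible, the Galois group permutes the components of that fibre transitively.
It fixes a class that is ample on one component and zero on the others, so the fibre is connected.
By summing over conjugates, we also see that every class has a positive multiple that comes from a divisor on $M(v)$.
The same is then true of $X_c$ for very general $c$, and Lemma \ref{H2} gives $\rho(X_c)=1$.
Such an $X_c$ is uniruled by Lemma \ref{cylinder}. So $-K_{X_c}$ is ample, and consequently $b_2(X_c)=\rho(X_c)=1$.
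In a smooth projective family, $b_2$ and the degree of the canonical class are constant. So the conclusion holds for general $c$.
\end{proof}

Lemma \ref{mapfromY} gives information in $K_0(Y_k)$, whereas we need it in $\CH_0(Y_k)$.
Taking third Chern classes would lose a factor of $2$, so we use the next fact instead.

\begin{lemma}\label{injective}
The homomorphism $\CH_0(Y_k)\to K_0(Y_k)$, $x\mapsto[\Oc_x]$, is injective.
\end{lemma}

\begin{proof}
In the Brown--Gersten--Quillen spectral sequence \cite[\S7]{Quillen}, the only differentials that reach
$\CH_0(Y_k)=H^3(Y_k,\Kc_3)$ start from $H^0(Y_k,\Kc_1)=k^*$ and from $A=H^1(Y_k,\Kc_2)$.
Let $h$ be the hyperplane class.
The elements of $k^*$ and of $h\cdot k^*\subseteq A$ are permanent cycles,
because they come from $K_1$ of $Y_k$ and of a smooth hyperplane section respectively.
So it suffices to show that $A=h\cdot k^*$.

We use motivic cohomology \cite{MVW}, in which $A=H^3(Y_k,\Integ(2))$.
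Restriction to a line gives a decomposition $A=h\cdot k^*\oplus A_0$.
Since $Y$ is unirational, there is a generically finite morphism $\pi:\tilde Y\to Y$, say of degree $d$,
where $\tilde Y$ is obtained from $\proj^3$ by successively blowing up points and smooth curves.
By the blow-up formula, $H^3(\tilde Y_k,\Integ(2))=\Pic(\tilde Y)\otimes k^*$.
Hence $dA=\pi_*\pi^*A\subseteq h\cdot k^*$, and so $dA_0=0$.

It follows that $A_0$ lies in the image of the Bockstein map from $H^2(Y_k,\Integ/d(2))$.
By the Merkurjev--Suslin theorem \cite{MS}, this group is $H^2_{\text{\rm\'et}}(Y_k,\mu_d^{\otimes2})$.
Since $Y$ is simply connected and $h$ generates $H^2(Y,\Integ/d)$, the Hochschild--Serre spectral sequence identifies it with
$H^2(k,\mu_d^{\otimes2})\oplus h\cdot\mu_d$.
The Bockstein map kills the first summand, because $H^3(k,\Integ(2))=0$, and sends the second into $h\cdot k^*$. Thus $A_0=0$.
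\end{proof}

\begin{theorem}\label{main}
Let $Y$ be a smooth cubic threefold, $n\ge5$ an odd integer, and $X$ a general fibre of $\Phi:M(-1+n\zeta)\to J$.
\begin{enumerate}
\item[(a)] $X$ is a cylindrical Fano variety of dimension $n^2-n-3$, and $\rho(X)=1$.
\item[(b)] If $Y$ is very general then $X$ is not retract rational. In particular, $X$ is neither rational nor stably rational.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from Lemmas \ref{mapfromY}, \ref{cylinder} and \ref{picard}.

Suppose that $X$ is retract rational. Then the degree map $\CH_0(X_k)\to\Integ$ is injective \cite[Lemme 1.5]{CTP}.
Let $g:Y^\circ\to X$ be as in Lemma \ref{mapfromY} and let $y\in Y^\circ(\Comp)$.
The $k$-points $g(\eta)$ and $g(y)$ are rationally equivalent, so their structure sheaves have the same class in $K_0(X_k)$.
Applying the homomorphism $K_0(X_k)\to K_0(Y_k)$ defined by $\Ec$, we obtain $[\Ec_{g(\eta)}]=[\Ec_{g(y)}]$, and hence $[\Oc_\eta]=[\Oc_y]$.
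By Lemma \ref{injective}, $\eta$ and $y$ are rationally equivalent on $Y_k$.
This says that $Y$ has an integral Chow-theoretic decomposition of the diagonal.
By \cite{EGFS}, a very general cubic threefold has no such decomposition. This proves (b).
\end{proof}

\begin{corollary}
Let $X$ be as in Thm \ref{main}(b), let $\Oc_X(1)$ be the ample generator of $\Pic X$ and let $R=\bigoplus_{m\ge0}H^0(X,\Oc_X(m))$.
Then $R$ is a finitely generated graded UFD with an isolated singularity, $R$ has a nonzero locally nilpotent derivation,
and the field of fractions of $R$ is not stably rational over $\Comp$.
\end{corollary}

\begin{proof}
The first assertion holds because $X$ is smooth and $\Oc_X(1)$ is an ample generator of $\Pic X\cong\Integ$.
The derivation exists by the criterion of \cite{KPZ1} recalled in the Introduction.
The field of fractions of $R$ is $\Comp(X)(t)$, so the last assertion follows from Thm \ref{main}.
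\end{proof}

\begin{question}
What is the least dimension of an irrational cylindrical Fano variety of Picard number one?
By Prop.\ \ref{lowdim} and Thm \ref{main}, it is at least $5$ and at most $17$.
\end{question}

\end{document}
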